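# Differential complexes of order one on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a smooth variety, Fiorot proved that the localized category of differential complexes of order one is equivalent to M. Saito's category of differential complexes, with or without filtrations. We drop the smoothness hypothesis and determine exactly when these equivalences hold. Without filtrations, Saito's category is always the derived category of $\mathcal D$-modules, and Fiorot's equivalence holds if and only if Kähler forms satisfy the formal Poincaré lemma. With filtrations, we give a different necessary and sufficient condition, which fails on every singular reduced hypersurface.

## Introduction

Herrera and Lieberman [HL] studied complexes of $\mathcal O_X$-modules with differentials of order one and linear morphisms. Du Bois [DB] introduced their filtered version in order to treat singular varieties. Saito [S.1], [S.2] allowed arbitrary differential operators, both as differentials and as morphisms. After localization one has functors

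$$\mathbf D_1(X)\xrightarrow{\ \lambda_1\ }\mathbf D(X)\xrightarrow{\ \mathrm{DR}^{-1}\ }\mathbf D(X,\mathcal D),\qquad 
\mathbf{DF}_1(X)\xrightarrow{\ \lambda_1F\ }\mathbf{DF}(X)\xrightarrow{\ \mathrm{DR}^{-1}F\ }\mathbf{DF}(X,\mathcal D).$$

For smooth $X$, Saito proved that $\mathrm{DR}^{-1}$ and $\mathrm{DR}^{-1}F$ are equivalences. Fiorot [F, 3.7, 4.9] proved the same for $\lambda_1$ and $\lambda_1F$, answering a question of Saito. Other forms of this duality on smooth varieties appear in [Ka], [BD, 7.2] and [P, 10.1].

All four functors exist on singular spaces, but the inverses used in those proofs do not; see [S.3, 1.3]. Quasi-coherent $\mathcal D$-modules on a singular variety have since been described by a derived induction monad [GR] and by derived rings of differential operators [Y], [J], [JMMPQ]. Here we keep the ordinary differential operators and the original categories. For any algebraic variety in characteristic zero, or any complex analytic space, we prove the following.

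* $\mathrm{DR}^{-1}$ is always an equivalence (Theorem 2.5).
* $\lambda_1$ is an equivalence if and only if the formal Poincaré lemma holds for Kähler forms at every closed point (Theorem 3.6). This covers all locally quasi-homogeneous singularities. In the algebraic case $\lambda_1$ is always essentially surjective (Theorem 3.9).
* $\lambda_1F$ is an equivalence if and only if the natural map from the Čech–Alexander complex of $X$ to $\Omega_X^\bullet$ is a filtered quasi-isomorphism (Theorem 4.4). A reduced hypersurface satisfies this only if it is smooth (Theorem 4.5).
* $\mathrm{DR}^{-1}F$ is an equivalence if and only if $X$ is smooth (Theorem 4.7).

On a nodal curve, for example, Fiorot's first theorem remains true and her second becomes false. We do not decide whether the criterion of Theorem 4.4 forces smoothness for every reduced space; for non-reduced spaces it does not.

Section 1 fixes notation. Section 2 constructs injective resolutions of differential complexes, which compensate for the fact that $\Omega^1_X$ is not locally free. Section 3 treats the unfiltered comparison, starting from a coordinate-free form of Fiorot's morphism $\Phi$. Section 4 treats the filtered comparison.

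## 1. Notation and definitions

**1.1. Notation.** Throughout, $X$ is a separated scheme of finite type over a field $K$ of characteristic zero, or a Hausdorff complex analytic space with $K=\mathbb C$. It need not be reduced or globally embeddable. Modules need not be quasi-coherent, and complexes may be unbounded.

A *chart* is a closed embedding, with ideal $\mathcal J$, of an open subset $U\subset X$ in a smooth $Y$ with coordinates $y_1,\dots,y_N$. For $x\in U$ we write
$$R=\mathcal O_{Y,x},\qquad A=\mathcal O_{X,x}=R/J,\qquad \mathcal D_x=\mathcal D_{Y,x},$$
and $\mathfrak m$ is the maximal ideal of $R$. If $x$ is closed, its residue field $k$ is identified with the algebraic closure of $K$ in $\widehat R$.

**1.2. Definition** ([S.3, 1.1, 1.3]). An object of $M(X,\mathcal D)$ consists of a $\mathcal J$-torsion right $\mathcal D_Y$-module for each chart, glued by Kashiwara's equivalence. This is a Grothendieck abelian category, generated by the extensions by zero of the modules $\mathcal D_Y/\mathcal J^n\mathcal D_Y$. Its derived category is $\mathbf D(X,\mathcal D)$.

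The formula $\mathrm{DR}^{-1}L=L\otimes_{\mathcal O_Y}\mathcal D_Y$ defines an exact functor from $\mathcal O_X$-modules to $M(X,\mathcal D)$. Its right adjoint sends $M$ to the subsheaf $M_X$ killed by $\mathcal J$. Both functors commute with direct sums.

A *differential operator* $L\to L'$ is a $K$-linear map obtained by applying $-\otimes_{\mathcal D_Y}\mathcal O_Y$ to a morphism $\mathrm{DR}^{-1}L\to\mathrm{DR}^{-1}L'$. That morphism is unique, so
$$\mathcal Diff(L,L')=\mathcal Hom_{\mathcal O_Y}(L,L'\otimes_{\mathcal O_Y}\mathcal D_Y).$$
Operators of order $\le m$ correspond to linear maps $\mathcal P_X^m\otimes L\to L'$, where $\mathcal P^m_X$ is the sheaf of principal parts. An operator with coherent source has finite order near any quasi-compact set. Operators pass to the submodules and quotients which they preserve.

We define $\mathrm{Diff}$ for $R$-modules by the same formula. In particular $\mathrm{Diff}(R,E)=E\otimes_R\mathcal D_x$, and $\mathrm{DR}^{-1}$ acts on operators by composition.

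**1.3. Definition.** Let $\mathbf C(X)$ be the category of complexes of $\mathcal O_X$-modules whose differentials and morphisms are differential operators. Let $\mathbf C_1(X)$ be the subcategory with differentials of order $\le1$ and linear morphisms.

A *$\mathcal D$-quasi-isomorphism* is a morphism which $\mathrm{DR}^{-1}$ sends to a quasi-isomorphism. Inverting these gives $\lambda_1:\mathbf D_1(X)\to\mathbf D(X)$. For smooth $X$ these are the categories $D_1(\mathcal O_X,\mathrm{Diff}_X)$ and $D(\mathcal O_X,\mathrm{Diff}_X)$ of [F].

**1.4. Remark.** Letting $da$ act as $[d,a]$ identifies $\mathbf C_1(X)$ with the category of DG modules over the Kähler de Rham algebra $\Omega_X^\bullet$ [HL, §2]. Both localizations are Verdier quotients of the corresponding homotopy categories.

We use the following standard criterion. A full triangulated subcategory has the same localization as the ambient category if every object admits a quasi-isomorphism to an object of the subcategory. The same holds with "from" in place of "to".

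## 2. Injective resolutions of differential complexes

**2.1. Definition.** An $\mathcal O_X$-module $E$ is *pointwise injective* if $E_x$ is injective over $\mathcal O_{X,x}$ for every $x$. We apply the term to complexes degree by degree. The property is stable under direct sums, because the local rings are noetherian.

**2.2. Lemma.** *If $E$ is an injective $A$-module, then $E\otimes_R\mathcal D_x$ is injective for its right $R$-module structure. The case $J=0$ is included.*

*Proof.* Let $\tau:R\to A[[u_1,\dots,u_N]]$ be the Taylor map $g\mapsto g(y+u)$. Then
$$E\otimes_R\mathcal D_x=\varinjlim_n\mathrm{Hom}_A\big(A[[u]]/(u)^n,E\big),$$
with $R$ acting through $\tau$. This is the $(u)$-torsion submodule of the injective $A[[u]]$-module $\mathrm{Hom}_A(A[[u]],E)$. It is therefore injective over the noetherian ring $A[[u]]$, and it suffices to show that $\tau$ is flat.

In the algebraic case, $A[[u]]$ is the completion of the noetherian ring $A\otimes_KR$ along the diagonal, so it is flat over $R$. In the analytic case, centre the coordinates at $x$. Then $\tau$ is local and sends the regular parameters $y_i$ to the regular sequence $y_i+u_i$, so the local flatness criterion applies. ∎

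**2.3. Lemma.** *Let $\Sigma\subset X$ be quasi-compact. Suppose that coherent sheaves $\mathcal N\subset\mathcal N'$ and $Q$, and a differential operator $\mathcal N\to Q$, are given near $\Sigma$. Then near $\Sigma$ there is a coherent $Q'\supset Q$ such that the operator extends to $\mathcal N'\to Q'$.*

*Proof.* For large $m$ let $Q_m$ be the pushout of
$$Q\longleftarrow\mathcal P_X^m\otimes\mathcal N\longrightarrow\mathcal P_X^m\otimes\mathcal N'.$$
The coherent sheaves $\ker(Q\to Q_m)$ decrease with $m$.

For $x\in\Sigma$, embed $Q_x$ in an injective $A$-module $E$. By 2.2, the operator $\mathcal N_x\to E$ extends to an operator $\mathcal N'_x\to E$, of some order $\le m$. Hence $Q_x\to E$ factors through $(Q_m)_x$, and the kernel vanishes near $x$. By quasi-compactness one $m$ works near all of $\Sigma$. Take $Q'=Q_m$. ∎

**2.4. Proposition.** *Every $L\in\mathbf C(X)$ admits a $\mathcal D$-quasi-isomorphism to a pointwise injective differential complex.*

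*Proof.* Call a *sequence* a graded $\mathcal O_X$-module with a differential operator $d$ of degree one, with no condition on $d^2$. Morphisms of sequences are linear maps commuting with $d$. We first embed any sequence $L$ in a pointwise injective one.

Take a point $x$, an ideal $\mathfrak a\subset\mathcal O_{X,x}$ and a linear map $\varphi:\mathfrak a\to L^i_x$. Near a quasi-compact neighbourhood $\Sigma$ of $x$, extend these to a coherent ideal $\mathcal N^i\subset\mathcal N'^i=\mathcal O_X$ and a map $\varphi^i:\mathcal N^i\to L^i$.

Suppose $\mathcal N^j\subset\mathcal N'^j$ and $\varphi^j$ are defined near $\Sigma$. The operator $d\varphi^j$ has some finite order $m$ near $\Sigma$. So it is the universal operator $\mathcal N^j\to\mathcal N^{j+1}:=\mathcal P^m_X\otimes\mathcal N^j$ followed by a linear map $\varphi^{j+1}$. Lemma 2.3 supplies $\mathcal N'^{j+1}\supset \mathcal N^{j+1}$ and an extension of the universal operator.

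On the interior of $\Sigma$ we obtain sequences $\mathcal N\subset\mathcal N'$, zero in degrees $<i$, and a morphism $\mathcal N\to L$. Extend them by zero and form the pushout
$$L_1=L\amalg_{\bigoplus\mathcal N}\bigoplus\mathcal N',$$
the sums running over all $(x,i,\mathfrak a,\varphi)$. Then $L\subset L_1$, and every $\varphi$ extends to $\mathcal O_{X,x}\to (L_1^i)_x$. Repeat the construction and let $E=\bigcup L_n$. Since ideals are finitely generated, Baer's criterion shows that $E$ is pointwise injective.

Now let $L$ be a complex. The modules $E^i\oplus E^{i+1}$, with differential
$$(a,b)\longmapsto(da+b,\,-d^2a-db),$$
form a pointwise injective complex $E_0$. The map $s\mapsto(s,0)$ is a linear embedding of complexes $L\to E_0$. Applying this to successive cokernels gives an exact sequence $0\to L\to E_0\to E_1\to\cdots$ of linear morphisms.

The cone of $L\to\mathrm{Tot}^\oplus E_\bullet$ is the increasing union of the total complexes of the finite exact sequences
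$$0\to L\to E_0\to\dots\to E_{n-1}\to\ker(E_n\to E_{n+1})\to0 .$$
Hence $\mathrm{DR}^{-1}$ makes it acyclic. ∎

**2.5. Theorem.** *For every $X$, the functor $\mathrm{DR}^{-1}:\mathbf D(X)\to\mathbf D(X,\mathcal D)$ is an equivalence.*

*Proof.* Let $\mathbf K$ be the homotopy category of $M(X,\mathcal D)$. Consider three full triangulated subcategories, defined by conditions on the terms of a complex:

* $\mathbf K_i$: the terms have the form $\mathrm{DR}^{-1}L$;
* $\mathbf K_s$: the terms have $R$-injective stalks in every chart;
* $\mathbf K_{is}$: the terms have the form $\mathrm{DR}^{-1}E$ with $E$ pointwise injective.

The localization of $\mathbf K_i$ is $\mathbf D(X)$. By 2.2 we have $\mathbf K_{is}\subset\mathbf K_s$. By 2.4 and 1.4, $\mathbf K_{is}$ and $\mathbf K_i$ have the same localization.

Next we compare $\mathbf K_s$ and $\mathbf K$. Every complex has a quasi-isomorphism to a complex of injective objects [St, Tag 079P]. Let $I$ be an injective object; its restrictions to open sets are injective. By Artin–Rees, a map from an ideal $\mathfrak a\subset R$ to $I_x$ factors through $\mathfrak a/(\mathfrak a\cap J^n)\subset R/J^n$ for some $n$. Spread this inclusion and this map to a neighbourhood of $x$, and apply the exact functor $-\otimes\mathcal D_Y$. Injectivity of $I$ extends the map to $R/J^n$. So $I_x$ is $R$-injective, and $\mathbf K_s$ has the same localization as $\mathbf K$.

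Finally let $M\in\mathbf K_s$, and let $T$ be the comonad $M\mapsto\mathrm{DR}^{-1}(M_X)$. The complex $M_X$ is pointwise injective. By 2.2 and induction, the bar construction $\mathrm{Tot}^\oplus(\cdots\to T^2M\to TM)$ lies in $\mathbf K_{is}$. Let $C$ be the cone of its augmentation to $M$. The extra degeneracy is an $\mathcal O_X$-linear contraction of $C_X$. Therefore
$$\mathrm{Hom}_R(Q,C_x)=\mathrm{Hom}_A(Q,(C_X)_x)$$
is acyclic for every $A$-module $Q$. The terms of $C_x$ are $R$-injective, so $\mathrm{Hom}_R(R/J^n,C_x)$ is acyclic by induction on $n$. The union of these complexes is $C_x$. Thus $C$ is acyclic, and $\mathbf K_{is}$ has the same localization as $\mathbf K_s$. ∎

## 3. Comparison of the Herrera–Lieberman and Saito localizations

**3.1. Definition.** Let $B\in\mathbf C_1(X)$ be locally bounded with coherent terms, and let $b$ be a global cocycle of degree zero. We call $(B,b)$ a *Poincaré pair* if
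$$k\longrightarrow\widehat B_x,\qquad c\longmapsto cb,$$
is a quasi-isomorphism for every closed point $x$. We say that $X$ satisfies the *formal Poincaré lemma* if $(\Omega_X^\bullet,1)$ is a Poincaré pair.

**3.2. Definition.** For $L\in\mathbf C(X)$ let $G_B(L)=\mathcal Diff^\bullet(B,L)$, with $\Omega_X^\bullet$ acting through $B$. This is a DG functor from differential complexes to DG $\Omega_X^\bullet$-modules. Evaluation at $b$ gives a natural morphism in $\mathbf C(X)$,
$$\varepsilon_L:G_B(L)\to L .$$
It is a differential operator because it is a linear map to $L\otimes\mathcal D_Y$ followed by evaluation at $1$.

For $(B,b)=(\Omega^\bullet_X,1)$ write $G=G_B$. If $L\in\mathbf C_1(X)$, define
$$\Phi_L:L\to G(L),\qquad \Phi_L(s)(\omega)=(-1)^{|s||\omega|}\omega s .$$
By the Leibniz rule this is a natural morphism in $\mathbf C_1(X)$, and $\varepsilon_L\Phi_L=\mathrm{id}$. For smooth $X$ it is, up to sign conventions, the morphism of [F, 3.5].

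**3.3. Lemma.** *If $\mathcal C\in D^b_{\rm coh}(\mathcal D_Y)$ is nonzero, then $\mathbf R\Gamma_{\mathfrak m}(\mathcal C_x)\ne0$ for some closed point $x$.*

*Proof.* Shrink $Y$ so that the support $Z$ is nonempty, smooth and connected. By Kashiwara's equivalence, each $\mathcal H^i\mathcal C$ is the direct image of a coherent $\mathcal D_Z$-module. Shrinking again, choose good filtrations on these modules.

There is a closed point $x\in Z$ at which all their graded pieces are free over $\mathcal O_{Z,x}$. In the algebraic case this follows from generic freeness, and in the analytic case from Baire's theorem. Each $\mathcal H^i\mathcal C_x$ is then an increasing union of iterated extensions of free $\mathcal O_{Z,x}$-modules. Its local cohomology is thus concentrated in degree $\dim Z$, and is nonzero if $\mathcal H^i\mathcal C_x\neq0$. The spectral sequence for $\mathbf R\Gamma_{\mathfrak m}(\mathcal C_x)$ degenerates, which proves the claim. ∎

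**3.4. Lemma.** *For $B$ and $b$ as in 3.1, the following are equivalent:*

*(a) $(B,b)$ is a Poincaré pair;*

*(b) at every point of every chart, evaluation at $b$ is a quasi-isomorphism $\mathrm{Diff}(B_x,M)\to M$ for each injective $J$-torsion $R$-module $M$.*

*In the analytic case they are also equivalent to:*

*(c) $b:\mathbb C_X\to B$ is a quasi-isomorphism.*

*Proof.* Work in a chart on which $B$ is bounded. Let $Q$ be the cone of $\Omega_Y^\bullet\to B$, $\omega\mapsto\omega b$. Put
$$Q^\vee=\mathbf R\mathcal Hom_{\mathcal D_Y}(Q\otimes\mathcal D_Y,\mathcal D_Y),\qquad \mathcal C=\mathbf R\Gamma_{[U]}Q^\vee,$$
where $\mathbf R\Gamma_{[U]}$ is algebraic local cohomology. Define $B^\vee$ likewise. It has coherent cohomology supported on $U$, and the Spencer resolution gives $(\Omega_Y^\bullet)^\vee=\mathcal O_Y$. So there is a distinguished triangle
$$\mathcal C\longrightarrow B^\vee\longrightarrow\mathbf R\Gamma_{[U]}\mathcal O_Y\xrightarrow{+1}.\tag{3.4.1}$$
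The third term has holonomic cohomology ([K], [Bo]). Hence $\mathcal C\in D^b_{\rm coh}(\mathcal D_Y)$. We show that each condition is equivalent to $\mathcal C=0$.

Let $M$ be as in (b). The Spencer resolution shows that $\mathrm{Diff}(\Omega^\bullet_{Y,x},M)\to M$ is a quasi-isomorphism. So (b) says that all the complexes $\mathrm{Diff}(Q_x,M)$ are acyclic. By 2.2, $M\otimes\mathcal D_x$ is $R$-injective. Since $Q_x\otimes\mathcal D_x$ is perfect, we get
$$\mathrm{Diff}(Q_x,M)\simeq\mathbf R\mathrm{Hom}_{\mathcal D_x}(Q_x\otimes\mathcal D_x,M\otimes\mathcal D_x)\simeq M\otimes_R^{\mathbf L}Q^\vee_x\simeq M\otimes^{\mathbf L}_R\mathcal C_x .\tag{3.4.2}$$
The last step uses that $M$ is $J$-torsion. Thus $\mathcal C=0$ implies (b).

Now let $x$ be closed, and let $M=H^N_{\mathfrak m}(R)$ be the injective hull of $k$. Differential operators $R\to M$ are exactly the continuous $k$-linear maps $\widehat R\to M$. Indeed, such a map kills a power of $\mathfrak m$, and its image is killed by a power of $\mathfrak m$. So all its sufficiently long iterated commutators with a regular system of parameters vanish, which makes it a differential operator. The converse is immediate. A presentation extends this description to any finitely generated source.

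Writing $*$ for the continuous $k$-dual, (3.4.2) becomes
$$(\widehat Q_x)^*\otimes_kM\simeq\mathbf R\Gamma_{\mathfrak m}(\mathcal C_x)[N].$$
Since $\widehat\Omega^\bullet_{Y,x}$ resolves $k$, condition (a) says that each $\widehat Q_x$ is acyclic. So (b) implies (a), and (a) implies $\mathcal C=0$ by 3.3.

In the analytic case apply $\mathrm{Sol}=\mathbf R\mathcal Hom_{\mathcal D_Y}(-,\mathcal O_Y)$ to (3.4.1). Biduality gives $\mathrm{Sol}(B^\vee)=B$, and the comparison theorem [M] gives $\mathrm{Sol}(\mathbf R\Gamma_{[U]}\mathcal O_Y)=\mathbb C_U$. Hence $\mathrm{Sol}(\mathcal C)$ is the cone of $b:\mathbb C_U\to B$. For a bounded coherent complex, the microsupport of $\mathrm{Sol}$ equals the characteristic variety ([KS.1, 11.3.3], [KS.2]). So this cone vanishes if and only if $\mathcal C=0$. ∎

**3.5. Proposition.** *If $(B,b)$ is a Poincaré pair, then $\varepsilon_E$ is a $\mathcal D$-quasi-isomorphism for every pointwise injective $E\in\mathbf C(X)$. Consequently $G_B$ induces a functor $\overline G_B:\mathbf D(X)\to\mathbf D_1(X)$ with $\lambda_1\overline G_B\cong\mathrm{id}$.*

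*Proof.* Since $B$ is locally bounded, we may assume that $E$ is a single module. For a finitely generated $R$-module $Q$, exchanging variables gives
$$\mathrm{Diff}\big(R,\mathrm{Diff}(Q,E_x)\big)=\mathrm{Diff}\big(Q,\mathrm{Diff}(R,E_x)\big).$$
Indeed, for $Q=R$ the Leibniz rule identifies both sides with the finite sums $(g,g')\mapsto\sum(\partial^\alpha g)(\partial^\beta g')e_{\alpha\beta}$. For $Q=R^r/Q_0$, both sides consist of the maps of this form on $R\times R^r$ which vanish on $R\times Q_0$.

The identification is compatible with differential operators in $Q$. It turns the stalk of $\mathrm{DR}^{-1}(\varepsilon_E)$ into the map of 3.4(b), with $M=E_x\otimes\mathcal D_x$. This module is $J$-torsion, and it is injective by 2.2. The first assertion follows.

Hence $G_B$ preserves $\mathcal D$-quasi-isomorphisms between pointwise injective complexes. By 2.4 these complexes have localization $\mathbf D(X)$, which gives $\overline G_B$. ∎

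**3.6. Theorem.** *For every $X$ the following are equivalent:*

*(a) $\lambda_1:\mathbf D_1(X)\to\mathbf D(X)$ is an equivalence;*

*(b) $\lambda_1$ is full;*

*(c) $\lambda_1$ is faithful;*

*(d) $X$ satisfies the formal Poincaré lemma.*

*For analytic $X$, they hold if and only if $\Omega_X^\bullet$ is a resolution of $\mathbb C_X$.*

*Proof.* The last statement follows from 3.4, and (a) implies (b) and (c).

*(d) implies (a).* By 3.5 it remains to construct an isomorphism $\mathrm{id}\to\overline G\lambda_1$. For $L\in\mathbf C_1(X)$ choose $\rho_L:L\to E_L$ as in 2.4, and put $\phi_L=G(\rho_L)\Phi_L$. We have $\varepsilon_{E_L}\phi_L=\rho_L$, so $\phi_L$ is a $\mathcal D$-quasi-isomorphism.

To check naturality, let $u:L\to L'$ be a morphism in $\mathbf C_1(X)$. The calculus of fractions and 2.4 give a pointwise injective $E$, a morphism $a:E_L\to E$ and a $\mathcal D$-quasi-isomorphism $t:E_{L'}\to E$ such that $a\rho_L$ is homotopic to $t\rho_{L'}u$. Then $\overline G\lambda_1(u)=G(t)^{-1}G(a)$, and in $\mathbf D_1(X)$
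$$G(a)\phi_L=G(t\rho_{L'})G(u)\Phi_L=G(t)\phi_{L'}u .$$

*Each of (b) and (c) implies (d).* Fix a closed point $x$ and put $H=H^\bullet(\widehat\Omega^\bullet_{X,x})$. For $L\in\mathbf C_1(X)$, the complex
$$L_x\otimes_R\widehat R=(\mathrm{DR}^{-1}L)_x\otimes_{\mathcal D_x}\widehat R$$
is a DG module over $\widehat\Omega^\bullet_{X,x}$. It computes the derived tensor product, because $\widehat R$ is flat over $R$ and has finite Tor dimension over $\mathcal D_x$. Its cohomology therefore defines a functor $W$ from $\mathbf D_1(X)$ to graded $H$-modules.

Let $\mathcal E$ be the skyscraper DG module $(\widehat\Omega^\bullet_{X,x})^*$, and let $\iota:k_x\to\mathcal E$ be dual to the augmentation. Evaluation at $1$ is a differential operator $\mathcal E^0\to k_x$, because $\mathcal E^0\subset\widehat R^*=k\otimes_R\mathcal D_x$. It gives a retraction of $\lambda_1(\iota)$.

If $\lambda_1$ is full, lift this retraction to $\mathbf D_1(X)$. If $\lambda_1$ is faithful, the connecting morphism $\mathrm{Cone}(\iota)\to k_x[1]$ is zero, so $\iota$ has a retraction in $\mathbf D_1(X)$. In either case $W(\iota)$ has an $H$-linear retraction.

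The $k$-dual of $W(\mathcal E)$ is $H$. So this retraction is given by an element $z\in H^0$ with $z(x)=1$ and $hz=h(x)z$ for all $h\in H$, where $h(x)$ denotes the augmentation. The element $z$ is invertible in $H^0$. Hence $H=k$. ∎

**3.7. Corollary.** *(a) Suppose that at every closed point $\widehat{\mathcal O}_{X,x}\cong k[[t_1,\dots,t_r]]/I$, with $I$ generated by homogeneous polynomials for some positive weights. Then $\lambda_1$ is an equivalence. Over an algebraically closed field this includes normal crossings, toric varieties and quotient singularities.*

*(b) For a complex hypersurface with isolated singularities, $\lambda_1$ is an equivalence if and only if all the singularities are quasi-homogeneous.*

*Proof.* (a) Let $e$ be the Euler derivation. The operator $d\iota_e+\iota_ed$ multiplies a homogeneous form by its weight, so only the constants contribute to cohomology.

(b) Condition 3.6(d) depends only on the completed local rings, so we may assume that $X$ is analytic. By K. Saito's theorem [Sa], an isolated hypersurface singularity whose holomorphic de Rham complex resolves $\mathbb C$ is quasi-homogeneous. The converse is (a). ∎

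For instance, $\lambda_1$ is neither full nor faithful on Reiffen's curve $y_1^4+y_2^5+y_1y_2^4=0$ [R]. Essential surjectivity nevertheless survives. The use of resolution of singularities below goes back to [BH] and [DB].

**3.8. Lemma.** *Every algebraic $X$ carries a Poincaré pair.*

*Proof.* By [GNPP, I] there is a finite semi-simplicial scheme $\pi:X_\bullet\to X$ of cohomological descent, with each $X_n$ smooth over $K$ and proper over $X$. Choose finite affine covers of the $X_n$, and refine each by the inverse images of the lower covers under all iterated face maps. The covers are then compatible.

Let $B'$ be the total complex of the direct images of the alternating Čech complexes of $\Omega^\bullet_{X_\bullet}$, and let $b=1$. This is a bounded quasi-coherent DG $\Omega_X^\bullet$-module. It has a finite decreasing filtration by form degree, with $\Omega_X^1F^p\subset F^{p+1}$. Each $\mathrm{gr}^pB'$ is a linear complex with coherent cohomology.

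Apply the theorem on formal functions to these graded pieces. It shows that $B'_x\otimes_A\widehat A$ computes the de Rham cohomology of the completion of $X_\bullet$ along the fibre $\pi^{-1}(x)$. This is the algebraic de Rham cohomology of that fibre in the sense of [Ha]. It equals $k$, by the Lefschetz principle, the comparison with singular cohomology [Ha, IV.1.1], and cohomological descent with proper base change.

It remains to find a coherent DG submodule $B\ni b$ for which $B\to B'$ is a filtered quasi-isomorphism. Such a map remains a quasi-isomorphism after tensoring with the flat module $\widehat A$.

Start with $B_{-1}=\Omega_X^\bullet b$. Given $B_{p-1}$, enlarge $\mathrm{gr}^pB_{p-1}$ to a coherent subcomplex $C\subset\mathrm{gr}^pB'$ whose inclusion is a quasi-isomorphism. This is possible by descending induction on the degree, since the cohomology is coherent. Lift $C$ to a coherent graded subsheaf $\widetilde C\subset F^pB'$ and set
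$$B_p=B_{p-1}+\Omega_X^\bullet\widetilde C+\Omega_X^\bullet\,d\widetilde C .$$
This DG submodule is coherent, since $d$ has order one. Its graded pieces below $p$ are unchanged, and $\mathrm{gr}^pB_p=C$. The process ends because $F$ is finite. ∎

**3.9. Theorem.** *For every algebraic $X$, the functor $\lambda_1$ has a right quasi-inverse. In particular, every complex of $\mathcal D$-modules on $X$ is isomorphic in $\mathbf D(X,\mathcal D)$ to $\mathrm{DR}^{-1}$ of a differential complex of order $\le 1$.*

*Proof.* Combine 3.8, 3.5 and 2.5. ∎

## 4. Comparison of the Du Bois and Saito categories

**4.1. Definition.** Let $\mathcal P(n)$ be the sheaf-theoretic restriction of $\mathcal O_{X^{n+1}}$ to the diagonal, and let $\mathcal I_n$ be the ideal of the diagonal. The *Čech–Alexander complex* $(\mathcal A,\delta)$ is the normalized complex of the cosimplicial ring $\mathcal P(\bullet)$. It is a DG algebra for the cup product, filtered by $F_{-p}=F^p=\mathcal A\cap\mathcal I_\bullet^p$.

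Modulo any $F^p$, it is generated by functions $a$ and their coboundaries $\delta a=1\otimes a-a\otimes1$. The rule $\delta a\mapsto da$ defines a filtered surjection $\mathcal A\to\Omega_X^\bullet$, where $F^p\Omega^\bullet_X=\Omega_X^{\ge p}$.

**4.2. Definition.** Filtrations on modules are increasing, exhaustive and bounded below, uniformly in the degree of a complex. We use this convention of [S.3, 1.1] for all the categories compared. A *filtered differential operator* $u:L\to L'$ is one for which $a\otimes a'\otimes s\mapsto a\,u(a's)$ extends to a linear map $\mathcal P(1)\otimes_{\mathcal O_X}L\to L'$ sending $\mathcal I_1^q\otimes F_pL$ into $F_{p-q}L'$.

Let $\mathbf{CF}(X)$ be the resulting category of complexes. Let $\mathbf{CF}_\infty(X)$ have the same objects and only the linear morphisms. Du Bois's category $\mathbf{CF}_1(X)$ is the full subcategory of the latter given by differentials of order $\le1$. Inverting filtered quasi-isomorphisms factors $\lambda_1F$ as
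$$\mathbf{DF}_1(X)\to\mathbf{DF}_\infty(X)\to\mathbf{DF}(X).$$

Every $L\in\mathbf{CF}(X)$ carries a filtered action
$$(a_0\otimes\dots\otimes a_n)s=a_0\,d(a_1\,d(\cdots d(a_ns))).$$
This is a DG action of $\mathcal A$, since the Leibniz rule holds on the generators $a$ and $\delta a$. Conversely, in a filtered DG $\mathcal A$-module we have $a\,d(a's)=aa'\,ds+a\,\delta a'\cdot s$, so $d$ is a filtered differential operator.

Thus $\mathbf{CF}_\infty(X)$ is the category of filtered DG $\mathcal A$-modules. The inclusion of $\mathbf{CF}_1(X)$ is restriction of scalars along $\mathcal A\to\Omega^\bullet_X$.

**4.3. Proposition.** *For every $X$, the functor $\mathbf{DF}_\infty(X)\to\mathbf{DF}(X)$ is an equivalence.*

*Proof.* Localization commutes with increasing unions of categories. After shifting filtrations, it therefore suffices to treat the subcategories defined by $F_{-1}=0$. We use a truncated form of Grothendieck's linearization [G]. For a filtered module $L$ and $n\geq-1$ put
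$$\mathbb L^n(L)=\big(\mathcal P(n+1)\otimes_{\mathcal O_X}L\big)/F_{-1},\qquad F_p=\sum_{q\ge0}\mathrm{im}\big(\mathcal I_{n+1}^q\otimes F_{p+q}L\big).$$
The tensor product is taken over the last coordinate. This is a quotient of $\mathcal P(n)\otimes_KL$ for $n\ge0$, and it is cosimplicial in the remaining coordinates. Identifying the last two coordinates gives a filtered contraction of the complex augmented by $\mathbb L^{-1}(L)=L$.

The map $L\to\mathbb L^0(L)$ is the universal filtered differential operator to a module with $F_{-1}=0$. Moreover $\mathbb L^n(L)=(\mathcal P(n)\otimes_{\mathcal O_X}\mathbb L^0(L))/F_{-1}$. Hence a filtered differential operator $u$ induces filtered linear maps $1\otimes u$ on the $\mathbb L^n$, $n\geq0$.

For a complex $L$, let $\Lambda L$ be the direct-sum total complex of the normalization of $\mathbb L^\bullet(L)$. It is a filtered DG $\mathcal A$-module, a quotient of $\mathcal A\otimes_KL$. So $\Lambda$ is a functor from $\mathbf{CF}$ to $\mathbf{CF}_\infty$. Define
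$$\eta:L\to\Lambda L,\quad s\mapsto1\otimes s,\qquad\qquad\mu:\Lambda L\to L,\quad\omega\otimes s\mapsto\omega s .$$
Here $\eta$ is natural in $\mathbf{CF}$, $\mu$ is natural in $\mathbf{CF}_\infty$, and $\mu\eta=\mathrm{id}$. The contraction above and the truncation argument at the end of 2.4 show that $\eta$ is a filtered quasi-isomorphism. Then so is $\mu$, and $\Lambda$ induces a quasi-inverse. ∎

**4.4. Theorem.** *For every $X$ the following are equivalent:*

*(a) $\lambda_1F$ is an equivalence;*

*(b) $\lambda_1F$ is essentially surjective;*

*(c) $\mathcal A\to\Omega_X^\bullet$ is a filtered quasi-isomorphism.*

*Proof.* Clearly (a) implies (b).

Assume (b). The map $\mathcal H(\mathrm{gr}\,\mathcal A)\to\Omega_X^\bullet$ is onto, because its image contains all $a$ and $da$. Let $\mathcal K$ be its kernel. The functor $\mathcal H(\mathrm{gr}\,-)$ on $\mathbf{DF}_\infty(X)$ takes values in $\mathcal H(\mathrm{gr}\,\mathcal A)$-modules, and $\mathcal K$ acts by zero for every complex of order $\le1$. By (b) and 4.3, it also acts by zero for $\mathcal A/F^{p+1}$. Applying it to the class of $1$ shows that $\mathcal K$ vanishes in filtration degrees $\le p$. As $p$ is arbitrary, (c) follows.

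Assume (c), and restrict again to $F_{-1}=0$. For a filtered DG $\mathcal A$-module $L$, and $\mathcal B=\mathcal A$ or $\Omega_X^\bullet$, form the truncated bar construction
$$\beta_{\mathcal B}(L)=\Big(\bigoplus_{n\ge0}\mathcal B\otimes_K\mathcal A[1]^{\otimes n}\otimes_KL\Big)\Big/F_{-1},$$
with the tensor product filtration. Over a field, tensor products are exact and commute with $\mathrm{gr}$. Hence both natural maps in
$$L\longleftarrow\beta_{\mathcal A}(L)\longrightarrow\beta_{\Omega}(L)$$
are filtered quasi-isomorphisms. If $L$ is an $\Omega_X^\bullet$-module, the first map factors through the second. So $\beta_\Omega(L)\to L$ is a filtered quasi-isomorphism as well. Thus $\beta_\Omega$ is quasi-inverse to restriction of scalars, and 4.3 gives (a). ∎

**4.5. Theorem.** *Suppose that $X$ is a reduced hypersurface near some singular closed point $x$. Then $\mathcal H^n(\mathrm{gr}^{n+2}\mathcal A)\neq0$ for some $n\ge1$. The complex $\mathcal A/F^{n+3}$, which is bounded, coherent and finitely filtered, is then not in the essential image of $\lambda_1F$.*

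*Proof.* The second assertion follows from the first by the proof of 4.4.

Write $J=(f)$ and $\mathfrak j=(\partial_1f,\dots,\partial_Nf)$. Let $O$ be the localization of $A$ at a minimal prime of $\mathfrak jA$. It is Gorenstein, and its dimension $n$ is positive because $A$ is reduced. Let $V(m)\subset\mathbb Q^{m+1}$ be the space of vectors with sum zero, and put $\Omega=\Omega^1_{X,x}\otimes_AO$. There is a surjection of cosimplicial graded rings
$$S(m)=\mathrm{Sym}_O\big(\Omega\otimes_{\mathbb Q}V(m)\big)\longrightarrow \mathrm{Gr}(m)=\bigoplus_p(\mathcal I_m^p/\mathcal I_m^{p+1})_x\otimes_AO .$$
Denote the coordinate vectors of the factors of $X^{m+1}$ by $z_0,\dots,z_m$, and put $v_i=z_i-z_0$. Then
$$S(m)=O[v_1,\dots,v_m]/\big(df(v_1),\dots,df(v_m)\big).$$

*Step 1: low degrees.* For $m\le n$ the forms $df(v_i)$ are a regular sequence. Indeed, they define a locus of codimension $m$ over the punctured spectrum of $O$, and the closed fibre has codimension $n$. They are the initial forms of the equations $f(z_0+v_i)$ of $X^{m+1}$, so $S(m)=\mathrm{Gr}(m)$ for $m\le n$.

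By the Koszul resolution, the graded pieces of $S(n-1)$ have projective dimension $\le n-1$, hence positive depth. So no nonzero element of $S(n-1)$ is killed by $\mathfrak j$.

*Step 2: a nonzero element.* Since $\mathfrak j$ has grade $n$,
$$\mathsf H:=H^n\big(\textstyle\bigwedge^\bullet O^N,\,df\wedge\big)=\mathrm{Ext}^n_O(O/\mathfrak j,O).$$
This is the Matlis dual of $O/\mathfrak j$, so its annihilator is $\mathfrak j$. Put $P=O[v_1,\dots,v_n]$. Evaluating forms on the $v_i$ is a map of Koszul complexes, which induces the natural map
$$\mathsf H\otimes_OP=\mathrm{Ext}^n_P(P/\mathfrak jP,P)\longrightarrow\mathrm{Ext}^n_P(S(n),P)=S(n).$$
It is injective because $\mathrm{Ext}_P^{n-1}(\mathfrak jS(n),P)=0$.

Let $h$ be the Hessian quadratic form of $f$, and put
$$q=\sum_{0\le i<j\le n}h(z_i-z_j)\in P.$$
We claim that $q\notin\mathfrak jP$. Otherwise, setting $v_2=\dots=v_n=0$ shows that all second derivatives of $f$ lie in the localized ideal $(f,\mathfrak j)$. That proper ideal would be stable under all $\partial_i$. This is impossible, since some derivative of $f$ is a unit of $R$.

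There is therefore a Koszul cocycle $\eta$ of degree $n$ such that
$$\alpha=q\cdot\eta(v_1,\dots,v_n)\in S(n)=\mathrm{Gr}(n)$$
is nonzero. It has degree $n+2$ and is killed by $\mathfrak j$. Clearing denominators, we may assume $\eta\in\Omega^n_{Y,x}$ and $df\wedge\eta=f\theta$ for some form $\theta$.

*Step 3: $\alpha$ is a cocycle of $\mathrm{Gr}(\bullet)$.* Work in the completion of $\mathcal P(n+1)_x$ along $\mathcal I=\mathcal I_{n+1}$. Let $\bar z$ be the barycentre of $z_0,\dots,z_{n+1}$, and put $w_l=z_l-\bar z$. Functions on $Y$ are evaluated at $\bar z$ by Taylor expansion.

Let $\eta_l\in\mathcal I^n$ be the value of $\eta_{\bar z}$ on the edges, issuing from the first vertex, of the face which omits $z_l$. Multilinearity gives
$$\sum_l(-1)^l\eta_l=0,\qquad\sum_l(-1)^ldf_{\bar z}(w_l)\,\eta_l=-(df\wedge\eta)_{\bar z}(v_1,\dots,v_{n+1}).\tag{4.5.1}$$
On that face $q$ equals $c-(n+2)h(w_l)$, with $c$ independent of $l$. Hence
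$$\delta\alpha=-(n+2)\sum_l(-1)^lh(w_l)\eta_l .$$
On the other hand,
$$0=f(z_l)\equiv f(\bar z)+df_{\bar z}(w_l)+\tfrac12h(w_l)\pmod{\mathcal I^3}.$$
Summing over $l$ gives $f(\bar z)\in\mathcal I^2$. Multiplying by $(-1)^l\eta_l$, summing, and using (4.5.1) gives
$$\tfrac12\sum_l(-1)^lh(w_l)\eta_l\equiv f(\bar z)\,\theta_{\bar z}(v_1,\dots,v_{n+1})\equiv0\pmod{\mathcal I^{n+3}}.$$
So $\delta\alpha=0$ in $\mathrm{Gr}(n+1)$.

*Step 4: $\alpha$ is not a coboundary.* If it were, Step 1 would make it a coboundary, hence a cocycle, in $S(\bullet)$. The part of degree $p$ of $S(\bullet)$ is
$$\big(\Omega^{\otimes p}\otimes_{\mathbb Q}V(\bullet)^{\otimes p}\big)_{\mathfrak S_p}.$$
The complex $V(\bullet)$ has cohomology only in degree one. By Eilenberg–Zilber, $V(\bullet)^{\otimes p}$ has cohomology only in degree $p$. It therefore has an $\mathfrak S_p$-equivariant contraction in the other degrees.

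For $p=n+2$ this gives an $O$-linear map $\sigma$ with $\alpha=\delta\sigma\alpha$. But $\sigma\alpha\in S(n-1)$ is killed by $\mathfrak j$, so it is zero by Step 1. This contradicts $\alpha\neq0$. ∎

**4.6. Remark.** For smooth $X$, the graded ring of $\mathcal I_m$ is the symmetric algebra for every $m$. The computation in Step 4 then verifies 4.4(c), recovering Fiorot's theorem.

Condition 4.4(c) also holds for $X=\mathrm{Spec}\,K[t]/(t^2)$. Here $\mathcal A^n$ has basis $(\delta t)^n$, $t(\delta t)^n$, and $t\,\delta t=t\otimes t\in\mathcal I_1^2$. Thus $\mathrm{gr}^1\mathcal A=K\delta t$. For $p\ge2$, $\mathrm{gr}^p\mathcal A$ is the acyclic complex $K\,t(\delta t)^{p-1}\to K(\delta t)^p$. So reducedness cannot be omitted from 4.5.

Finally, let $\mathbf{DF}(X,\mathcal D)$ be Saito's filtered derived category [S.3, 1.3]. In a chart, its objects are complexes of filtered right $\mathcal D_Y$-modules with $F_pM\cdot\mathcal J\subset F_{p-1}M$.

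**4.7. Theorem.** *The functor $\mathrm{DR}^{-1}F:\mathbf{DF}(X)\to\mathbf{DF}(X,\mathcal D)$ is an equivalence if $X$ is smooth, and is not essentially surjective otherwise. The same holds for its composite with $\lambda_1F$.*

*Proof.* The smooth case is [S.1, 2.2] together with 4.6.

Let $x$ be a singular closed point, and choose a chart with $0\ne J\subset\mathfrak m^2$. Let $e\ge2$ be maximal with $J\subset\mathfrak m^e$, and take $f\in J\setminus\mathfrak m^{e+1}$. For a filtered complex $M$, multiplication by $f$ induces $\bar f:\mathrm{gr}_pM_x\to\mathrm{gr}_{p-1}M_x$, commuting with $d$.

Let $\mathcal S(M)$ be the total Koszul complex of the symbols $\xi_i$ of $\partial_i$ acting on $\mathrm{gr}\,M_x$. Put
$$\vartheta(m\otimes\partial_1\wedge\dots\wedge\partial_N)=\bar f(m)\otimes1,$$
and let $\vartheta$ vanish in the other exterior degrees. Both composites of $\vartheta$ with the Koszul differential are zero. So $\vartheta$ acts on $H(\mathcal S(M))$, naturally on $\mathbf{DF}(X,\mathcal D)$.

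Suppose $M=\mathrm{DR}^{-1}L$. Then $\mathrm{gr}\,M_x=(\mathrm{gr}\,L_x)[\xi]$ and
$$\bar f=\sum_i(\partial_if)\,\partial/\partial\xi_i.$$
The standard Koszul homotopy is $\sigma=w^{-1}\sum_i\partial/\partial\xi_i\otimes(\partial_i\wedge-)$ on the part where the polynomial and exterior degrees have sum $w>0$. It preserves $\ker\bar f$.

The projection $\mathcal S(M)\to\mathrm{gr}\,L_x$ is a quasi-isomorphism. A cocycle $s$ of $\mathrm{gr}\,L_x$ lifts to the cocycle $\sum_{j=0}^N(-\sigma d)^js$, which is killed by $\bar f$. Hence $\vartheta=0$ on $H(\mathcal S(M))$.

Now let $M$ be the skyscraper module $k\otimes_R\mathcal D_x$, and let $M_r$ be the annihilator of $\mathfrak m^r$ in it. Put
$$F_{-1}M=0,\qquad F_0M=M_2,\qquad F_pM=M_{e+p+1}\quad(p\ge1).$$
Since $M_r\partial_i\subset M_{r+1}$ and $M_rJ\subset M_{r-e}$, this defines an object of $\mathbf{DF}(X,\mathcal D)$. By Matlis duality there is $m\in M_{e+1}$ with $mf\neq0$. Both $m$ and all $m\partial_i$ lie in $F_1M$. So the class of $m$ in $\mathrm{gr}_1M$ gives a Koszul cocycle of top exterior degree.

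Its image under $\vartheta$ is $mf\in\mathrm{gr}_0M$. This is not a boundary, because $\mathrm{gr}_{-1}M=0$. Thus $\vartheta\ne0$ on $H(\mathcal S(M))$, and $M$ is not in the essential image. ∎
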